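\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\1}{\mathbf 1}

\title[Dilute Bose gases with general dispersion]{Ground state energy of dilute Bose gases: General dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the low-density ground state energy of a repulsive Bose gas on $\R^d$ or $\Z^d$ whose kinetic energy need not be local. The energy per particle is asymptotic to the density times the two-body scattering energy, for every continuous even dispersion relation that vanishes at the origin and is bounded below by $c\min(|p|^\alpha,1)$ with $\alpha<d$. When the kinetic energy generates a symmetric L\'evy process or random walk we also treat hard cores and the recurrent case, obtaining the exact asymptotics in all dimensions $d\ge2$ and the exact order for $d=1$. The proofs combine a Dyson lemma based on the large sieve with a mean-field bound based on landscape functions. They use no localization into boxes.
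\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The energy of a dilute Bose gas is expected to be governed by collisions of two particles at a time. For the kinetic energy $-\Delta$ in three dimensions this gives the energy $4\pi a\rho$ per particle, where $\rho$ is the density and $a$ the scattering length. Dyson \cite{Dyson} proved the upper bound, and Lieb and Yngvason \cite{LY98} proved the lower bound.

Many systems have a different kinetic energy. Spin flips in Rydberg arrays and ion chains hop with power-law amplitudes \cite{Chen,Defenu}, so that their dispersion relation behaves like a fractional power of the momentum. Optical lattices allow hopping of either sign, and relativistic kinetic energies are non-local. The two-body heuristics extends to such models \cite{FH,JMZ,AKSS}. The known proofs of the lower bound do not, since they use the locality of the kinetic energy, both near a collision and to cut the gas into boxes. The aim of this paper is to prove the low-density formula without locality.

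Let $\G$ be $\R^d$ or $\Z^d$. On $\Z^d$, integrals in position space are sums and momenta lie in the torus $[-\pi,\pi]^d$. We consider $N$ bosons on $\Lambda=\G/L\Z^d$ with Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{i=1}^N T(p_i)+\sum_{1\le i<j\le N}v(x_i-x_j).
\end{equation}
Here $T\ge0$ is a Fourier multiplier and $v\ge0$ is even and measurable. A function on $\G$ is periodized whenever it is used on $\Lambda$. Let $E(N,L)$ be the infimum of the quadratic form of $H_N$ over normalized symmetric functions. We write $e(\rho)$ for any limit point of $E(N,L)/N$ as $N,L\to\infty$ with $N/L^d\to\rho$. All our bounds are uniform in the choice of the limit point.

Put $W=v/2$. The role of $4\pi a$ is played by the \emph{scattering energy}
\begin{equation}\label{eq:gamma}
\gamma=\inf_{g\in L^2(\G)}\cE(g),\qquad \cE(g)=\langle g,Tg\rangle+\int_\G W|1-g|^2 .
\end{equation}
For $T=p^2$ on $\R^3$ one has $\gamma=4\pi a$. Our first result concerns continuous even symbols with
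\begin{equation}\label{eq:A}
T(0)=0,\qquad T(p)\ge c\min(|p|^\alpha,1)\quad\text{for some }c>0,\ 0<\alpha<d .
\end{equation}

\begin{theorem}[\textbf{General dispersion relations}]\label{thm:general}\mbox{}\\
Let $T$ be continuous and even, and assume \eqref{eq:A}. Let $v$ be bounded, integrable and not almost everywhere zero. Then $\gamma>0$ and
\begin{equation}\label{eq:main}
\boxed{\lim_{\rho\to0}\frac{e(\rho)}{\rho}=\gamma .}
\end{equation}
\end{theorem}

We can say more when $T$ is \emph{Markovian}, meaning that
\begin{equation}\label{eq:LK}
T(p)=p\cdot\Sigma p+\int_\G(1-\cos(p\cdot y))\,J(dy).
\end{equation}
Here $\Sigma\ge0$ is a matrix, zero on $\Z^d$, and $J$ is a symmetric positive measure with $\int\min(|y|^2,1)J(dy)<\infty$. Our only assumption on such a symbol is the non-degeneracy condition
\begin{equation}\label{eq:nondeg}
T(p)\ge c\min(|p|^2,1).
\end{equation}
On $\Z^d$ it just says that the support of $J$ generates the lattice. Define
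\[
G(\lambda)=\frac1{(2\pi)^d}\int_{|p|\le1}\frac{dp}{T(p)+\lambda}.
\]
The process generated by $-T$ is transient if $G(0)<\infty$, which is always the case for $d\ge3$. Otherwise it is recurrent.

\begin{theorem}[\textbf{Markovian kinetic energies}]\label{thm:markov}\mbox{}\\
Assume \eqref{eq:LK} and \eqref{eq:nondeg}. Let $v:\G\to[0,\infty]$ be integrable outside some ball and not almost everywhere zero.

\smallskip\noindent
{\rm(a)} If $G(0)<\infty$, then $0<\gamma<\infty$ and \eqref{eq:main} holds.

\smallskip\noindent
{\rm(b)} Let $G(0)=\infty$, let $v$ have bounded support, and define $\lambda_\rho$ for small $\rho$ by $\lambda_\rho G(\lambda_\rho)=\rho$. There is a universal constant $C$ such that, for all sufficiently small $\rho$,
\[
C^{-1}\lambda_\rho\le e(\rho)\le C\lambda_\rho .
\]

\noindent
{\rm(c)} If in {\rm(b)} the function $G$ is slowly varying at $0$, then $e(\rho)/\lambda_\rho\to1$. This applies whenever $T(p)\ge c\min(|p|^d,1)$, hence always for $d=2$, and in that case
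\begin{equation}\label{eq:schick}
\boxed{\lim_{\rho\to0}\frac{e(\rho)\,G(\rho)}{\rho}=1 .}
\end{equation}
\end{theorem}

For $T=p^2$ the leading order is known from \cite{Dyson,LY98} for $d=3$ and from \cite{Aaen} for $d>3$. For $d=2$, \eqref{eq:schick} is Schick's formula \cite{Schick}, proved in \cite{LY01}. In three dimensions the next order is known as well \cite{YY,FS,BBCOS}, and non-radial potentials are treated in the Gross--Pitaevskii regime in \cite{RT}. The closest result to ours is due to Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW}. They prove \eqref{eq:main}, with an error bound, on three-dimensional lattices with positive hopping of finite range and an on-site interaction. They expect the formula to hold for more general potentials, and report that they could not prove a suitable discrete Dyson lemma. Our theorems confirm that expectation and remove the restrictions on the range and the sign of the hopping. Lemma~\ref{lem:dyson} below is a Dyson lemma valid on lattices. We know of no earlier proof of \eqref{eq:main} or \eqref{eq:schick} for a fractional or relativistic kinetic energy, or for power-law hopping.

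Theorem~\ref{thm:general} covers $|p|^\alpha$ for all $\alpha<d$. For $d\ge3$ it also covers $\sqrt{p^2+m^2}-m$, and hopping of arbitrary sign for which $p=0$ is the unique minimum and is non-degenerate. Theorem~\ref{thm:markov} on $\Z^d$ with $v(0)=\infty$ describes the spin-$\frac12$ model
\[
\sum_{x\ne y}J(x-y)\big(n_x-S_x^+S_y^-\big)+\frac12\sum_{x\ne y}v(x-y)n_xn_y,\qquad n_x=S^3_x+\tfrac12,
\]
near saturation. For the XY model with $J(x)=|x|^{-d-\sigma}$, $\sigma>0$, we obtain the following.
\begin{itemize}
\item If $\min(\sigma,2)<d$, then $e(\rho)\sim\gamma\rho$ with $\gamma^{-1}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}T^{-1}$. This includes the dipolar model on $\Z^2$.
\item If $d=\sigma=1$, then $e(\rho)\sim\pi^2\rho/|\ln\rho|$.
\item If $d=\sigma=2$, then $e(\rho)\sim\pi^2\rho/\ln|\ln\rho|$.
\item If $d=1<\sigma<2$, then $e(\rho)$ is of order $\rho^\sigma$.
\end{itemize}

We do not determine the constant in Theorem~\ref{thm:markov}(b) when $G$ is not slowly varying, which can only happen for $d=1$. Hard cores and the recurrent case are treated only for Markovian $T$. Dispersion relations with several minima are not considered.

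\section{Strategy of the proofs}\label{sec:strategy}

We use the following notation. Distances in position space are measured in the maximum norm. For $r\ge1$, let $U_r$ be the indicator function of $Q_r=\{x\in\G:|x|_\infty\le r\}$, normalized to have integral one, and let $m_r(p)=\min(r^2|p|^2,1)$. With constants depending only on $d$,
\begin{equation}\label{eq:U}
cr^{-d}\1_{Q_r}\le U_r\le r^{-d},\qquad cm_r\le1-\widehat U_r\le Cm_r,\qquad \widehat U_r(p)\ge c\ \text{ if }|p|\le1/r .
\end{equation}
For $\lambda>0$ we set
\[
\gamma(\lambda)=\inf_g\big(\cE(g)+\lambda\|g\|_2^2\big),
\]
and we write $\gamma_L(\lambda)$ for the same quantity on $\Lambda$. Clearly $\gamma(\lambda)\downarrow\gamma$ as $\lambda\downarrow0$. The letters $c,C$ denote positive constants that may change from line to line.

Following Dyson \cite{Dyson}, we write
\begin{equation}\label{eq:frozen}
H_N=\sum_{i=1}^N\Big(T(p_i)+\sum_{j\ne i}W(x_i-x_j)\Big)
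\end{equation}
and regard the $i$-th term as a one-body operator, the other particles being frozen. For Theorem~\ref{thm:general} we then soften the potential and justify a mean-field approximation for the softened Hamiltonian. This division of the work, with a soft potential generated only by isolated particles, is that of Lieb and Seiringer \cite{LS06} and of Nam, Rougerie and Seiringer \cite{NRS}. Both steps need different proofs here.

\medskip\noindent\textbf{Step 1 (Dyson lemma).} The first step replaces $W$ by a potential of large range whose integral is almost $\gamma$.

\begin{lemma}[\textbf{Dyson lemma for general dispersion relations}]\label{lem:dyson}\mbox{}\\
Let $T$ be as in Theorem~\ref{thm:general}, and let $W\ge0$ be bounded and compactly supported. For every $0<\eps<\min(\gamma,1)$ there is $\ell_0$ with the following property. If $\ell\ge\ell_0$, $L\ge10\ell$, and the points of $Y\subset\Lambda$ have mutual distances at least $5\ell$, then on $L^2(\Lambda)$
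\begin{equation}\label{eq:dyson}
(1+\eps)T+2\eps\ell^{-d}+\sum_{y\in Y}W(x-y)\ \ge\ (\gamma-\eps)\sum_{y\in Y}U_\ell(x-y).
\end{equation}
\end{lemma}

For the Laplacian, lemmas of this kind appear in \cite{Dyson,LY98,LSS}, and for non-radial potentials in \cite{NRT,RT}. A non-local kinetic energy cannot be divided among balls around the points of $Y$. We use duality instead, which turns \eqref{eq:dyson} into an almost orthogonality statement for translates of one function.

\medskip\noindent\textbf{Step 2 (Mean-field bound).} Fix $R\ge0$. A particle of a configuration is \emph{isolated} if no other particle is at distance less than $R$ from it. For $R=0$ every particle is isolated. Given $X=(x_1,\dots,x_N)$, let $X^i$ be the configuration with $x_i$ removed, and put
\begin{equation}\label{eq:Vi}
V_i(x)=\sum_{j\ne i:\ x_j\text{ isolated in }X^i}W(x-x_j).
\end{equation}

\begin{proposition}[\textbf{Mean-field bound}]\label{pro:MF}\mbox{}\\
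Let $T$ be Markovian and $W\ge0$ bounded and compactly supported, with
\[
K:=\int_\G W(z)\kappa(z)\,dz<\infty,\qquad \kappa(z):=\sup_{p\ne0}\frac{|e^{ip\cdot z}-1|}{\sqrt{T(p)}} .
\]
Let $\Psi$ be normalized and symmetric, with $\langle\Psi,(T(p_1)+V_1(x_1))\Psi\rangle\le E$. Let $q$ be the probability, under $|\Psi|^2$, that $x_1$ is not isolated in $X$. Then for all $\lambda>0$
\begin{equation}\label{eq:MF}
(E+\lambda)\left(\frac{L^d}{N}+\frac{2K\sqrt{E+\lambda}}{\lambda}\right)\ge(1-q)^2\gamma_L(\lambda).
\end{equation}
\end{proposition}

The proof starts from the inequality $T+\lambda+V\ge1/\psi$, where $\psi=(T+\lambda+V)^{-1}1$ is the landscape function. This is a ground state substitution; see \cite{ADJMF} for the effective potential $1/\psi$ and \cite{FrS} for non-local substitutions. The values of the $N$ landscape functions at the particles are then controlled by a sum rule, similar to Kac's formula for mean return times \cite{Kac}.

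\medskip\noindent\textbf{Step 3 (Lower bounds).} For Theorem~\ref{thm:markov}, Proposition~\ref{pro:MF} with $R=0$ applies directly. For Theorem~\ref{thm:general} we use Lemma~\ref{lem:dyson} with $\ell$ a small multiple of $\rho^{-1/d}$. Because $\alpha<d$, a small fraction of $T+\rho$ dominates a Markovian operator that makes jumps of length $\ell$ at a rate much larger than $\rho$. Proposition~\ref{pro:MF} is applied to this auxiliary operator.

\medskip\noindent\textbf{Step 4 (Upper bounds).} For Theorem~\ref{thm:general} we use a quasi-free state, as in \cite{ESY,MNW}. For Theorem~\ref{thm:markov} we use a variant of Dyson's nearest-neighbor trial function \cite{Dyson}, normalized after the insertion of each particle.

\section{Dyson lemma}\label{sec:dyson}

\subsection{The two-body problem}

If $W$ is bounded and integrable, solving the quadratic minimization problem gives, on $\G$ and on $\Lambda$,
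\begin{equation}\label{eq:BS}
\gamma(\lambda)=\big\langle\sqrt W,(1+B_\lambda)^{-1}\sqrt W\big\rangle,\qquad B_\lambda=\sqrt W(T+\lambda)^{-1}\sqrt W .
\end{equation}
Assume \eqref{eq:A}. Then $T^{-1}$ is the sum of an integrable and a bounded function. Hence $B_0$ is a bounded operator on $L^2(\G)$, $B_\lambda\uparrow B_0$ strongly, and \eqref{eq:BS} holds for $\lambda=0$. In particular $\gamma>0$ if $W\neq0$. Replacing $W$ by $W\1_{Q_n}$ replaces $B_0$ by $\1_{Q_n}B_0\1_{Q_n}$, which converges strongly to $B_0$. So the scattering energy of $W\1_{Q_n}$ tends to that of $W$.

Put $\xi=(1+B_0)^{-1}\sqrt W$ and $s=\sqrt W\xi$. These functions are real, and
\begin{equation}\label{eq:s}
\int s=\gamma=\|\xi\|_2^2+\langle s,T^{-1}s\rangle .
\end{equation}

The condition $\alpha<d$ also enters through the following fact. For every $\delta\in(0,1)$ and all sufficiently large $\ell$,
\begin{equation}\label{eq:stiff}
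\ell^{-d}m_\ell(p)\le\delta\big(T(p)+\ell^{-d}\big)\quad\text{for all }p .
\end{equation}
Indeed, $m_\ell\le\delta$ for $|p|\le\sqrt\delta/\ell$. For all other $p$ we have $T(p)\ge c\delta^{\alpha/2}\ell^{-\alpha}\gg\ell^{-d}$.

\subsection{Proof of Lemma~\ref{lem:dyson}}

We take $\ell$ so large that $W$ is supported in $Q_\ell$. For $\phi$ in the form domain of $T$, set
\[
\zeta_y=\int U_\ell(x-y)\phi(x)\,dx,\qquad w=s-\gamma U_\ell,\qquad F=\sum_{y\in Y}\zeta_y\,w(\cdot-y),
\]
and $Z=\sum_y|\zeta_y|^2$, $\mu=\eps\ell^{-d}$. Note that $w$ is supported in $Q_\ell$, that $\int w=0$, and that $\|w\|_1\le C$.

\medskip\noindent\textbf{Duality.} Expand $\sum_y\|\sqrt{W(\cdot-y)}\,\phi-\zeta_y\xi(\cdot-y)\|^2\ge0$ and insert $s=\gamma U_\ell+w$. This gives
\[
\sum_y\int W(x-y)|\phi(x)|^2dx\ge\big(2\gamma-\|\xi\|_2^2\big)Z+2\operatorname{Re}\langle F,\phi\rangle .
\]
Moreover $2|\langle F,\phi\rangle|\le\langle\phi,(T+\mu)\phi\rangle+\langle F,(T+\mu)^{-1}F\rangle$. We will show that for large $\ell$
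\begin{equation}\label{eq:orth}
\langle F,(T+\mu)^{-1}F\rangle\le\big(\langle s,T^{-1}s\rangle+\eps\big)Z .
\end{equation}
Together with \eqref{eq:s}, this yields
\begin{equation}\label{eq:dyson0}
\Big\langle\phi,\Big(T+\mu+\sum_yW(\cdot-y)\Big)\phi\Big\rangle\ge(\gamma-\eps)Z .
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{eq:orth}.} With $S(p)=\sum_y\zeta_ye^{-ip\cdot y}$, the left side equals
\[
L^{-d}\sum_p\frac{|\widehat w(p)|^2|S(p)|^2}{T(p)+\mu},
\]
where $p$ runs over the momenta of $\Lambda$. For $1\le r\le\ell$ the functions $U_r(\cdot-y)$ have disjoint supports. Plancherel's identity for $\sum_y\zeta_yU_r(\cdot-y)$ and \eqref{eq:U} therefore give the large sieve inequality (cf.\ \cite{Mont})
\begin{equation}\label{eq:sieve}
L^{-d}\sum_{|p|\le1/r}|S(p)|^2\le Cr^{-d}Z .
\end{equation}
We split the sum over $p$ into three parts, using a small $t\in(0,1)$ independent of $\ell$.

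For $|p|\le1/\ell$ we have $|\widehat w|^2\le Cm_\ell$, because $\int w=0$. By \eqref{eq:stiff}, $|\widehat w|^2/(T+\mu)\le C\delta\eps^{-1}\ell^d$, where $\delta$ can be taken arbitrarily small if $\ell$ is large. By \eqref{eq:sieve}, this part is at most $\eps Z/3$ for large $\ell$.

The region $1/\ell<|p|\le t$ is covered by the shells $1/(2r)<|p|\le1/r$ with $r=2^k/t\le\ell$ and $k\ge0$. On such a shell $|\widehat w|^2/T\le Cr^\alpha$. By \eqref{eq:sieve}, this part is at most $C\sum_rr^{\alpha-d}Z\le Ct^{d-\alpha}Z$. We fix $t$ so that this is at most $\eps Z/3$.

For $|p|>t$, let $b=\sup_{|p|>t}1/T$ and $M_0=\min(1/T,b)$, a bounded continuous function. We claim that there is a bounded multiplier $M\ge M_0$ whose convolution kernel is a compactly supported finite measure, and which satisfies
\[
\langle s,Ms\rangle\le\langle s,T^{-1}s\rangle+\eps/6 .
\]
On $\Z^d$, approximate $M_0$ uniformly from above by a trigonometric polynomial. On $\R^d$, take $k\in C_c(\R^d)$ with $0\le\widehat k\le1=\widehat k(0)$. The function $M_0(p)\widehat k(p/P)$ vanishes at infinity. It is therefore within $\delta$, uniformly, of a real function $M_1$ that is the Fourier transform of an element of $C_c(\R^d)$. Then
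\[
M=M_1+\delta+b\big(1-\widehat k(p/P)\big)
\]
satisfies $M_0\le M\le M_0+2\delta+b(1-\widehat k(p/P))$. It has the required properties if $P$ is large and $\delta$ is small.

The multiplier $M$ does not depend on $\ell$, so for large $\ell$ its kernel is supported in $Q_\ell$. The functions $w(\cdot-y)$ and $Mw(\cdot-y')$ then have disjoint supports for $y\ne y'$. Hence the third part is at most
\[
\langle F,MF\rangle=\langle w,Mw\rangle_{L^2(\G)}\,Z .
\]
Since $\|U_\ell\|_2\to0$, we have $\langle w,Mw\rangle\to\langle s,Ms\rangle$ as $\ell\to\infty$. This proves \eqref{eq:orth}.

\medskip\noindent\textbf{Conclusion.} The formula for a variance and the disjointness of the supports give
\begin{align*}
\sum_y\int U_\ell(x-y)|\phi(x)|^2dx-Z
&=\frac12\sum_y\iint U_\ell(x-y)U_\ell(x'-y)|\phi(x)-\phi(x')|^2dx\,dx'\\
&\le\ell^{-2d}\int_{Q_{2\ell}}\|\phi(\cdot+h)-\phi\|^2dh\le C\ell^{-d}\langle\phi,m_\ell\phi\rangle .
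\end{align*}
By \eqref{eq:stiff}, $\gamma$ times the last expression is at most $\eps\langle\phi,(T+\ell^{-d})\phi\rangle$ for large $\ell$. Inserting this into \eqref{eq:dyson0} gives \eqref{eq:dyson}. \qed

\section{Mean-field bound}\label{sec:MF}

\subsection{Inequalities for Markovian operators}\label{sec:markov}

Let $T$ be Markovian. Then $e^{-tT}$ is convolution with a symmetric probability measure. The operators $T_t=(1-e^{-tT})/t$ increase to $T$ as $t\downarrow0$, and
\begin{equation}\label{eq:jump}
\langle\phi,T_t\phi\rangle=\frac12\iint|\phi(x+y)-\phi(x)|^2J_t(dy)\,dx
\end{equation}
with a finite symmetric measure $J_t\ge0$. In particular, composing $\phi$ with a $1$-Lipschitz map that fixes $0$ does not increase $\langle\phi,T\phi\rangle$.

Let $V\ge0$ be bounded on $\Lambda$ and let $\lambda>0$. By the Trotter formula, $(T+\lambda+V)^{-1}$ preserves positivity. It maps $\lambda+V$ to $1$. Hence $\psi=(T+\lambda+V)^{-1}1$ satisfies $(\lambda+\|V\|_\infty)^{-1}\le\psi\le\lambda^{-1}$.

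\begin{lemma}[\textbf{Landscape function}]\label{lem:land}\mbox{}\\
For every real $\phi$ in the form domain of $T$ and every $z\in\G$,
\begin{gather}
\langle\phi,(T+\lambda+V)\phi\rangle\ge\int\frac{\phi^2}{\psi},\label{eq:land}\\
\int\phi(x)^2|\psi(x+z)-\psi(x)|\,dx\le\frac{2\kappa(z)}{\lambda}\,\|\phi\|\,\langle\phi,(T+\lambda)\phi\rangle^{1/2}.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
For bounded real $\chi$ and real $u\in L^2$, \eqref{eq:jump} gives the identity
\begin{equation}\label{eq:gsr}
\langle\chi u,T_t\chi u\rangle=\int u^2\chi\,T_t\chi+\frac12\iint\chi(x)\chi(x+y)\big(u(x+y)-u(x)\big)^2J_t(dy)\,dx .
\end{equation}
The function $T\psi=1-(\lambda+V)\psi$ is bounded, and it is at most $1$. Hence $T_t\psi=t^{-1}\int_0^te^{-t'T}T\psi\,dt'$ is bounded uniformly in $t$, is at most $1$, and tends to $T\psi$ in $L^2$.

Taking $\chi=\psi$ and $u=\phi/\psi$ gives $\langle\phi,T\phi\rangle\ge\int\phi^2\,T_t\psi/\psi$. The limit $t\to0$ is \eqref{eq:land}.

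Now take $\chi=\lambda\psi\in[0,1]$ and $u=\phi$. Since $T_t\chi\le\lambda$, we obtain, after letting $t\to0$,
\[
\langle\chi\phi,T\chi\phi\rangle\le\langle\phi,(T+\lambda)\phi\rangle .
\]
Write $\delta_zu=u(\cdot+z)-u$. Then $\|\delta_zu\|\le\kappa(z)\langle u,Tu\rangle^{1/2}$ and $\phi\,\delta_z\chi=\delta_z(\chi\phi)-\chi(\cdot+z)\,\delta_z\phi$. Thus
\[
\|\phi\,\delta_z\chi\|\le2\kappa(z)\langle\phi,(T+\lambda)\phi\rangle^{1/2},
\]
and \eqref{eq:osc} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:MF}}

We may replace $\Psi$ by $|\Psi|$. Let $\E$ denote expectation with respect to $\Psi^2$. Let $I=I(X)$ be the set of indices of the particles isolated in $X$, and define
\[
W_i=W(\cdot-x_i),\quad V_X=\sum_{i\in I}W_i,\quad \psi_X=(T+\lambda+V_X)^{-1}1,\quad \psi_i=(T+\lambda+V_i)^{-1}1 .
\]
The function $\psi_i$ depends on $X^i$ only. We apply Lemma~\ref{lem:land} to $\Psi$ as a function of $x_i$ and integrate over $X^i$. Using symmetry, and the Cauchy--Schwarz inequality for the second bound, we get
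\begin{equation}\label{eq:two}
\E\,\frac1{\psi_i(x_i)}\le E+\lambda,\qquad
\E\int W(z)|\psi_i(x_i+z)-\psi_i(x_i)|\,dz\le\frac{2K\sqrt{E+\lambda}}{\lambda}.
\end{equation}

Next fix $X$ and $i\in I$. Removing an isolated particle does not change which of the others are isolated, so $V_X=V_i+W_i$. Put $g_i=(T+\lambda+V_X)^{-1}W_i$. Since $0\le W_i\le\lambda+V_X$, we have $0\le g_i\le1$. The function $g_i$ minimizes
\[
g\mapsto\langle g,(T+\lambda+V_i)g\rangle+\int W_i(1-g)^2,
\]
and the minimum is $\int W_i(1-g_i)$. As $V_i\ge0$, this minimum is at least $\gamma_L(\lambda)$. The resolvent identity $\psi_X=\psi_i-(T+\lambda+V_X)^{-1}W_i\psi_i$ now gives
\begin{equation}\label{eq:flux}
\int W_i\psi_X=\int W_i(1-g_i)\psi_i\ge\gamma_L(\lambda)\psi_i(x_i)-\int W(z)|\psi_i(x_i+z)-\psi_i(x_i)|\,dz .
\end{equation}

Integrating the equation for $\psi_X$ over $\Lambda$ and using $T(0)=0$ yields the sum rule
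\[
\sum_{i\in I}\int W_i\psi_X=L^d-\lambda\int\psi_X\le L^d .
\]
We sum \eqref{eq:flux} over $i\in I$, take the expectation, and use \eqref{eq:two} and symmetry. The result is
\[
\gamma_L(\lambda)\,\E\big[\1(1\in I)\psi_1(x_1)\big]\le\frac{L^d}N+\frac{2K\sqrt{E+\lambda}}\lambda .
\]
Finally, $(1-q)^2\le\E[1/\psi_1(x_1)]\;\E[\1(1\in I)\psi_1(x_1)]$ by the Cauchy--Schwarz inequality. With the first bound in \eqref{eq:two}, this proves \eqref{eq:MF}. \qed

\medskip

To pass to the thermodynamic limit we note that, for $T$ and $W$ as in the proposition,
\begin{equation}\label{eq:gammaL}
\lim_{L\to\infty}\gamma_L(\lambda)=\gamma(\lambda).
\end{equation}
Indeed, $(T+\lambda)^{-1}$ is convolution with a finite measure $\nu$ on $\G$, and with its periodization on $\Lambda$. For large $L$, the two versions of $B_\lambda$ in \eqref{eq:BS} therefore differ in norm by at most $\|W\|_\infty\,\nu(\{|x|_\infty\ge L/2\})$.

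\section{Energy asymptotics}

\subsection{General dispersion relations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Lower bound.} By Section~\ref{sec:dyson} we may assume that $W$ has compact support. Fix a small $\eta>0$ and put
\[
\eps=\eta^{d+1},\qquad \ell=\eta\rho^{-1/d},\qquad R=5\ell,\qquad \lambda=\eta\rho=\eps\ell^{-d}.
\]
We take $\rho$ small depending on $\eta$, and then $L$ large. The constants $C$ do not depend on $\eta$ or $\rho$. Let $\Psi$ be normalized and symmetric, with $E:=\langle\Psi,H_N\Psi\rangle/N\le2\gamma\rho$. States of higher energy need not be considered.

We first show that most particles are isolated. Given $X^1$, let $Y$ be a maximal subset with mutual distances at least $R$. Every point at distance less than $R$ from $X^1$ is within $10\ell$ of $Y$. By greedy coloring, $Y$ is a union of at most $C$ subsets with mutual distances at least $50\ell$. We apply Lemma~\ref{lem:dyson} to each of them, with $10\ell$ in place of $\ell$. This gives
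\[
\1\big(\operatorname{dist}(x_1,X^1)<R\big)\le C\ell^d\Big(T(p_1)+\sum_{j\ne1}W(x_1-x_j)\Big)+C\eps .
\]
By \eqref{eq:frozen} and symmetry, $q\le C(\ell^dE+\eps)\le C\eta^d$.

Now introduce, with a large constant $A$ depending only on $\eta$, $T$ and $W$,
\[
\widetilde T=A\rho\,(1-\widehat U_\ell),\qquad \widetilde W=(\gamma-\eps)U_\ell .
\]
The symbol $\widetilde T$ is Markovian. By \eqref{eq:U} and \eqref{eq:stiff}, $\widetilde T\le\eps(T+\ell^{-d})$ for small $\rho$. Let $\widetilde V_1$ be defined by \eqref{eq:Vi} with $\widetilde W$ in place of $W$. Lemma~\ref{lem:dyson}, applied to the isolated particles of $X^1$, gives
\[
\langle\Psi,(\widetilde T(p_1)+\widetilde V_1(x_1))\Psi\rangle\le\widetilde E:=(1+2\eps)E+3\eta\rho .
\]

We apply Proposition~\ref{pro:MF} to $\widetilde T$ and $\widetilde W$. For $z\in Q_\ell$ we have $|e^{ip\cdot z}-1|^2\le Cm_\ell(p)$. Hence $K\le C(A\rho)^{-1/2}$, and
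\[
\frac{2K\sqrt{\widetilde E+\lambda}}{\lambda}\le\frac{C}{\eta\sqrt A\,\rho}\le\frac\eta\rho
\]
if $A$ is large. By \eqref{eq:BS} and $(1+B_\lambda)^{-1}\ge1-B_\lambda$, the scattering energy of the auxiliary problem satisfies
\[
\widetilde\gamma(\lambda)\ge\gamma-\eps-\gamma^2\langle U_\ell,(\widetilde T+\lambda)^{-1}U_\ell\rangle .
\]
Splitting the momentum integral at $|p|=t/\ell$, with $0<t<1$, we find
\[
\langle U_\ell,(\widetilde T+\lambda)^{-1}U_\ell\rangle\le\frac{Ct^d\ell^{-d}}{\lambda}+\frac{C\ell^{-d}}{A\rho t^2}=\frac{Ct^d}{\eta^{d+1}}+\frac{C}{At^2\eta^d}.
\]
Choosing first $t$ small and then $A$ large, we obtain $\widetilde\gamma(\lambda)\ge\gamma-2\eta$. Now \eqref{eq:MF} and \eqref{eq:gammaL} give, as $L\to\infty$,
\[
\big((1+2\eps)E+4\eta\rho\big)\big(1+\eta+o(1)\big)\ge(1-C\eta^d)\big(\gamma-2\eta-o(1)\big)\rho .
\]
Thus $e(\rho)\ge(\gamma-C\eta)\rho$ for small $\rho$, and $\eta$ is arbitrary.

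\medskip\noindent\textbf{Upper bound.} The functional $\cE$ is convex, invariant under reflection and complex conjugation, and continuous on the form domain of $T$. So in \eqref{eq:gamma} it suffices to use real even $g$ such that $\widehat g$ is smooth and compactly supported. Fix such a $g$, and let $n=(1+\eta)\rho$.

On the Fock space over $L^2(\Lambda)$ write $a_x=\sqrt n+b_x$. Consider the translation-invariant quasi-free state with $\langle b_x\rangle=0$ and
\[
\langle b_pb_{-p}\rangle=-n\widehat g(p),\qquad \langle b_p^*b_p\rangle=\nu_p,\qquad \nu_p(1+\nu_p)=n^2\widehat g(p)^2 .
\]
Then $0\le\nu_p\le n^2\widehat g(p)^2$. Consequently $|\langle b_x^*b_y\rangle|\le Cn^2$, while $\langle b_xb_y\rangle=-ng(x-y)$ with $g$ periodized. Wick's theorem gives
\[
\langle a_x^*a_y^*a_ya_x\rangle=n^2\big(1-g(x-y)\big)^2+O(n^3),
\]
uniformly in $x,y$ and $L$. Since $T(0)=0$, the kinetic energy is $\sum_pT(p)\nu_p$. Hence the energy per volume is at most $n^2\cE(g)+Cn^3+o(1)$ as $L\to\infty$.

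The particle number has mean at least $nL^d$ and, by Wick's theorem, variance $O(L^d)$. So it is at least $N$ with probability tending to one. As $T,v\ge0$, the energy $E(N,L)$ is non-negative and non-decreasing in $N$. It follows that $\rho\,e(\rho)\le n^2\cE(g)+Cn^3$. We let $\rho\to0$, then $\eta\to0$, and minimize over $g$.
\end{proof}

\subsection{Trial states for Markovian kinetic energies}

\begin{lemma}[\textbf{Upper bound}]\label{lem:upper}\mbox{}\\
Let $T$ be Markovian. If $0\le g\le1$ and $2\rho\|g\|_1<1$, then
\[
e(\rho)\le\frac{\rho\,\cE(g)}{1-2\rho\|g\|_1}.
\]
\end{lemma}

\begin{proof}
Put $f=1-g$ and $D=L^d-2N\|g\|_1$, which is positive for large $L$. For $X=(x_1,\dots,x_k)$ with $k<N$ define
\[
h_X(x)=\inf_{j\le k,\ n\in\Z^d}f(x-x_j-nL),\qquad \phi_X=h_X/\|h_X\|,
\]
with $h_\emptyset=1$. Then $\|h_X\|^2\ge L^d-k\int_\G(1-f^2)\ge D$. Starting from $\Psi_0=1$, the recursion $\Psi_{k+1}(X,x)=\Psi_k(X)\phi_X(x)$ defines normalized non-negative functions. We estimate the increase of the energy at each step, first with $T_t$ in place of $T$.

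We use the inequality $|\inf a_n-\inf b_n|^2\le\sum_n|a_n-b_n|^2$. It gives $\|h_X(\cdot+y)-h_X\|^2\le k\|g(\cdot+y)-g\|^2_{L^2(\G)}$. So by \eqref{eq:jump} the kinetic energy of the new particle is at most $k\langle g,Tg\rangle/D$. Its interaction with the others is at most $kD^{-1}\int_\G vf^2$.

For the old particles we use that, for real unit vectors $\phi,\phi'$ and $a,a'\ge0$,
\begin{equation}\label{eq:unit}
\|a\phi-a'\phi'\|^2=(a-a')^2+aa'\|\phi-\phi'\|^2 .
\end{equation}
Let $X'$ be obtained from $X$ by shifting $x_j$ by $y$. By \eqref{eq:unit}, the kinetic energy of particle $j$ increases by
\[
\frac12\iint\Psi_k(X)\Psi_k(X')\|\phi_X-\phi_{X'}\|^2J_t(dy)\,dX .
\]
Again by \eqref{eq:unit},
\[
\|\phi_X-\phi_{X'}\|^2\le D^{-1}\|h_X-h_{X'}\|^2\le D^{-1}\|g(\cdot+y)-g\|^2_{L^2(\G)} .
\]
Since $\int\Psi_k(X)\Psi_k(X')\,dX\le1$, the increase is at most $\langle g,Tg\rangle/D$. The interaction among the old particles does not change.

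Altogether the step costs at most $2k\cE(g)/D$. Summing over $k$ and letting $t\to0$, we get $\langle\Psi_N,H_N\Psi_N\rangle\le N^2\cE(g)/D$. Finally, replace $\Psi_N$ by the square root of the symmetrization of $\Psi_N^2$. This preserves the norm and the interaction energy. By \eqref{eq:jump} and the triangle inequality it does not increase the kinetic energy.
\end{proof}

\subsection{Transient and recurrent cases}

We now assume the hypotheses of Theorem~\ref{thm:markov}. Let $0\le W'\le W$ be bounded, compactly supported and non-zero, and denote its scattering energy by $\gamma'(\lambda)$. By \eqref{eq:nondeg}, $\kappa(z)\le C(1+|z|)$, so $K'=\int W'\kappa$ is finite. Proposition~\ref{pro:MF} with $R=0$, together with \eqref{eq:frozen} and \eqref{eq:gammaL}, gives
\begin{equation}\label{eq:lower}
\big(e(\rho)+\lambda\big)\left(1+\frac{2K'\rho\sqrt{e(\rho)+\lambda}}{\lambda}\right)\ge\rho\,\gamma'(\lambda).
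\end{equation}
By \eqref{eq:BS} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gammaG}
\gamma'(\lambda)\ge\frac{(\int W')^2}{\int W'+\langle W',(T+\lambda)^{-1}W'\rangle}\ge\frac1{G(\lambda)+C_{W'}} .
\end{equation}
In the last step we used $|\widehat{W'}|\le\int W'$ for $|p|\le1$, and $T\ge c$ for $|p|>1$.

\begin{proof}[Proof of Theorem~\ref{thm:markov}{\rm(a)}]
We have $\gamma>0$ by \eqref{eq:gammaG}. Also $\gamma<\infty$, as is seen by taking a smooth compactly supported $g$ equal to $1$ on a large ball. By Section~\ref{sec:markov} we may restrict \eqref{eq:gamma} to $0\le g\le1$. For such $g$ and $0<\delta<1$, the function $g^\delta=(g-\delta)_+/(1-\delta)$ satisfies
\begin{equation}\label{eq:cut}
0\le g^\delta\le\1(g>\delta),\qquad \cE(g^\delta)\le(1-\delta)^{-2}\cE(g).
\end{equation}
In particular $g^\delta\in L^1$, and Lemma~\ref{lem:upper} gives $\limsup_{\rho\to0}e(\rho)/\rho\le\gamma$.

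For the lower bound take $W'=W_n:=\min(W,n)\1_{Q_n}$, with scattering energy $\gamma_n$ at $\lambda=0$. Using \eqref{eq:lower} with $\lambda=\rho^{5/4}$, and $e(\rho)=O(\rho)$, we obtain
\begin{equation}\label{eq:rate}
e(\rho)\ge\gamma_n\rho\,\big(1-C_n\rho^{1/4}\big).
\end{equation}
It remains to show that $\lim_n\gamma_n\ge\gamma$.

Choose $0\le g_n\le1$ whose energy for the potential $W_n$ is at most $\gamma_n+1/n\le\gamma+1$. The set $\Omega=\{g_n>\delta\}$ has finite measure, and for every $0<t<1$
\[
\delta^2|\Omega|^2\le\langle g_n,Tg_n\rangle\,\langle\1_\Omega,T^{-1}\1_\Omega\rangle\le(\gamma+1)\left(|\Omega|^2\int_{|p|\le t}\frac{dp}{T(p)}+\frac{|\Omega|}{ct^2}\right).
\]
Since $G(0)<\infty$, a small choice of $t$ shows that $|\Omega|$ is bounded uniformly in $n$. Hence $g_n^\delta$ is bounded in the form domain of $T$, and a subsequence has a weak limit $g$. By \eqref{eq:cut} and weak lower semicontinuity,
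\[
\langle g,Tg\rangle+\int W_k(1-g)^2\le(1-\delta)^{-2}\lim_n\gamma_n\quad\text{for every }k .
\]
Letting $k\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}[Error term]
If $v$ is bounded and of finite range, then $W_n=W$ for large $n$, and \eqref{eq:rate} is a lower bound with relative error $O(\rho^{1/4})$. For the models of \cite{MNW} with general finite-range hopping, the error obtained there is $O(\rho^{1/6})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:markov}{\rm(b)} and {\rm(c)}]
The function $\Phi(\lambda)=\lambda G(\lambda)$ is continuous and strictly increasing, and $\Phi(0+)=0$. So $\lambda_\rho$ is well defined and tends to $0$ with $\rho$.

\medskip\noindent\textbf{A trial function.} Let
\[
g_0(x)=\frac1{(2\pi)^dG(\lambda)}\int_{|p|\le1}\frac{\cos(p\cdot x)}{T(p)+\lambda}\,dp .
\]
Then $\langle g_0,(T+\lambda)g_0\rangle=1/G(\lambda)$. By \eqref{eq:nondeg}, $|1-g_0(x)|\le C|x|^2/G(\lambda)$. Fix $0<\delta<1/2$ and put $g=\min\big(1,(g_0-\delta)_+/(1-2\delta)\big)$. Since $G(0)=\infty$, for small $\lambda$ we have $g=1$ on the support of $v$. Moreover,
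\[
\cE(g)\le\frac1{(1-2\delta)^2G(\lambda)},\qquad \|g\|_1\le\frac{\|g_0\|_2^2}{\delta^2}\le\frac1{\delta^2\Phi(\lambda)} .
\]
If $\lambda$ is small and $\delta^2\Phi(\lambda)>2\rho$, Lemma~\ref{lem:upper} therefore gives
\begin{equation}\label{eq:upper}
e(\rho)\le\frac{\rho}{(1-2\delta)^2G(\lambda)}\left(1-\frac{2\rho}{\delta^2\Phi(\lambda)}\right)^{-1}.
\end{equation}

\medskip\noindent\textbf{Proof of (b).} For an integer $n\ge1$, \eqref{eq:LK} implies $T(np)\le n^2T(p)$. A change of variables then gives
\[
G(n^2\lambda)\ge\frac{n^{d-2}}{(2\pi)^d}\int_{|p|\le1/n}\frac{dp}{T(p)+\lambda}\ge n^{d-2}\big(G(\lambda)-C_n\big).
\]
Consequently
\begin{equation}\label{eq:doubling}
\liminf_{\lambda\to0}\frac{\Phi(n^2\lambda)}{\Phi(\lambda)}\ge n .
\end{equation}
For $\lambda=65^2\lambda_\rho$ and small $\rho$ we thus have $\Phi(\lambda)\ge64\rho$. Then \eqref{eq:upper} with $\delta=1/4$ gives $e(\rho)\le8\rho\lambda/\Phi(\lambda)\le\lambda/8$.

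For the lower bound let $\lambda=\lambda_\rho/64$. By \eqref{eq:doubling}, $\rho\ge7\Phi(\lambda)$ for small $\rho$. By \eqref{eq:gammaG}, $\rho\gamma'(\lambda)\ge6\lambda$ for small $\rho$, whatever the choice of $W'$. Condition \eqref{eq:nondeg} implies $G(\lambda)\le C\lambda^{-1/2}$, so $\rho/\sqrt\lambda=8\sqrt{\lambda_\rho}\,G(\lambda_\rho)$ is bounded. Multiplying $W'$ by a small constant, we can arrange that $2\sqrt2K'\rho/\sqrt\lambda\le1$ for all small $\rho$. If $e(\rho)\le\lambda$, the left side of \eqref{eq:lower} is then at most $4\lambda$, which is a contradiction. Hence $e(\rho)>\lambda_\rho/64$.

\medskip\noindent\textbf{Proof of (c).} For fixed $A>0$ and $\lambda=A\lambda_\rho$, slow variation gives $\rho/G(\lambda)\sim\lambda_\rho$ and $\Phi(\lambda)\sim A\rho$. We insert this into \eqref{eq:upper}, and let $\rho\to0$, $A\to\infty$ and $\delta\to0$, in this order. This gives $\limsup e(\rho)/\lambda_\rho\le1$.

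Slow variation also implies $\rho/\sqrt{\lambda_\rho}=\sqrt{\lambda_\rho}\,G(\lambda_\rho)\to0$. Since $e(\rho)=O(\lambda_\rho)$, the second factor in \eqref{eq:lower} tends to $1$. By \eqref{eq:gammaG} we get $\liminf e(\rho)/\lambda_\rho\ge1-A$, and we let $A\to0$.

Finally, suppose that $T\ge c\min(|p|^d,1)$. Then
\[
0\le-G'(\lambda)\le C\int_{\R^d}\frac{dp}{(c|p|^d+\lambda)^2}\le\frac C\lambda .
\]
As $G(\lambda)\to\infty$, it follows that $G$ is slowly varying. It also follows that, for small $\rho$,
\[
0\le G(\lambda_\rho)-G(\rho)\le C\ln(\rho/\lambda_\rho)=C\ln G(\lambda_\rho).
\]
Hence $\lambda_\rho=\rho/G(\lambda_\rho)\sim\rho/G(\rho)$, which proves \eqref{eq:schick}.
\end{proof}

\end{document}
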